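# The polytope of a component of the toric Hilbert scheme: a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birkner stated that the normalisation of any component of a toric Hilbert scheme is the toric variety of the Gröbner fan of a homogenised universal family. We show that this is false as printed. It becomes true, for every component, if initial ideals are compared after the auxiliary variables are set to 1. We give a short proof of the corrected theorem, an explicit polytope for each component, and a necessary and sufficient condition for the printed statement to hold. We also correct the accompanying parametrisation of the dense torus.

## 1. Introduction

The toric Hilbert scheme $H_A$ parametrises the ideals with the same multigraded Hilbert function as a toric ideal $I_A$ [S1, PS1, HS]. It has binomial equations, so its reduced components are toric varieties, not necessarily normal [S1, ES].

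The *coherent* component is the closure of the torus orbit of $I_A$. Stillman, Sturmfels and Thomas proved that its normalisation is given by the Gröbner fan of $I_A$ [SST, Theorem 4.1]. This fan is the normal fan of a Minkowski sum of convex hulls of fibres of $A$; see [S2, Theorem 7.15] and Chuvashova's generalisation [C].

For the other components, the only explicit general description I know is Birkner's [B]. To a component $V$ and a monomial ideal $M\in V$ he attaches a "universal family" $J$ and a homogenisation $\widetilde J\subset k[x,y,z]$, both recalled in §2. His two main theorems are the following, the second being his main result.

- **(B1)** The specialisations of $J$ at points of $(k^*)^{\dim V}$ are exactly the points of the dense torus of $V$.
- **(B2)** The ideal $\widetilde J$ is positively graded, and the normalisation of $V$ is the toric variety of its Gröbner fan, that is, of the normal fan of its state polytope.

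**Both statements are false as printed**, so they cannot be proved verbatim. Theorem 2 gives counterexamples on non-coherent irreducible components. Theorem 1 proves corrected statements with no additional hypotheses, and recovers (B2) in every case in which it is true.

The proof uses no result of [B]. It dispenses with the comparison of families at different monomial ideals, the S-pair analysis and the gluing of charts used there. The idea is that in each degree the family is given by a single linear equation with monomial coefficients. The polytope and the initial ideals can both be read from that equation.

The use of weight polytopes of orbit closures is classical; see [BM]. The rewriting procedure in Lemma 3 is that of Peeva and Stillman [PS2].

## 2. Definitions and results

### Background

Let $k$ be an algebraically closed field of any characteristic. Let $A\in\mathbb Z^{d\times n}$ satisfy $\ker A\cap\mathbb N^n=0$, and grade $k[x]=k[x_1,\dots,x_n]$ by $\deg x^u=Au$. Each degree contains finitely many monomials.

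For a $k$-algebra $R$, the $R$-points of $H_A$ are the homogeneous ideals $I\subset R[x]$ such that $(R[x]/I)_a$ is locally free of rank one for all $a\in\mathbb NA$. A *component* is an irreducible or embedded component, with its reduced structure. A monomial ideal in $H_A$ is *coherent* if it is an initial ideal of $I_A$.

A *Graver vector* is a nonzero $g\in\ker A\cap\mathbb Z^n$ that is not a sign-compatible sum of two nonzero integer vectors of $\ker A$. Let $D$ be the finite set of their degrees $Ag^+$.

We use three standard facts.

- **(F1)** Let $\mathbb P_a$ be the projective space of rank-one quotients of $k[x]_a$. The natural map $H_A\to\prod_{a\in D}\mathbb P_a$ is a closed embedding [PS1; HS, §5]. The same therefore holds for any finite set of degrees containing $D$.
- **(F2)** The associated primes of a binomial ideal are binomial. A binomial prime is the kernel of a map sending each variable to a scalar multiple, possibly zero, of a Laurent monomial [ES, Theorem 6.1 and §2].
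- **(F3)** Let $B$ be a finite list in $\mathbb Z^r$ whose differences generate $\mathbb Z^r$, and let $c_b\in k^*$. Then $t\mapsto[c_bt^b]_{b\in B}$ embeds $(k^*)^r$ as the dense torus of the closure of its image. The normalisation of this closure is the toric variety of the inner normal fan of $\operatorname{conv}B$ [CLS, §2.1 and the appendix to Chapter 3].

The last fact holds in any characteristic: the chart at a vertex $v$ is $\operatorname{Spec}k[\mathbb N(B-v)]$, and it is normalised by saturating the semigroup.

### Birkner's ideals

Fix a component $V$ and a monomial ideal $M\in V$. Write $x^{\bar u}$ for the unique monomial outside $M$ with the same degree as $x^u$. Let $G$ be the set of exponents of the minimal generators of $M$.

Let $U\subset H_A$ be the affine chart on which the monomials $x^{\bar u}$ generate the quotient in the degrees in $D$. They then generate it in every degree. To see this, write $u-\bar u$ as a sign-compatible sum of Graver vectors, and note that all divisors of $x^{\bar u}$ lie outside $M$. The same decomposition shows that $Am\in D$ for $m\in G$.

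Thus the universal ideal over $U$ is spanned by elements
$$x^u-\xi_ux^{\bar u},\qquad \xi_u\in k[U],$$
and each $\xi_u$ is a product of coordinates $\xi_v$ with $Av\in D$. The chart is defined by the binomial equations
$$\xi_{\bar u}=1,\qquad \xi_{u+v}=\xi_u\,\xi_{\bar u+v}, \tag{1}$$
which say that this span is an ideal with the required quotient.

From now on, restrict the $\xi_u$ to $V$. By (F2) there are algebraically independent $t_1,\dots,t_r\in k(V)$ such that
$$\xi_m=c_mt^{b_m}\qquad(m\in G,\ c_m\in k),$$
where the $b_m$ with $c_m\ne0$ generate $\mathbb Z^r$. Fix any such coordinates, and put $b_m=0$ when $c_m=0$. Define
$$J=\langle x^m-c_mt^{b_m}x^{\bar m}:m\in G\rangle\subset k[t^{\pm1}][x],$$
$$\widetilde J=\langle z^{b_m^+}y^{b_m^-}x^m-c_m\,z^{b_m^-}y^{b_m^+}x^{\bar m}:m\in G\rangle\subset k[x,y,z].$$
The generators of $\widetilde J$ come from those of $J$ by putting $t_i=y_i/z_i$ and clearing denominators.

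These are Birkner's $J_{\mathcal M}(\mathfrak p)$ and $\widetilde{J_{\mathcal M}(\mathfrak p)}$. His prime $\mathfrak p$ records the relations among the $\xi_m$ on $V$, and his changes of coordinates amount to a choice of $t$. He writes all $c_m$ as $0$ or $1$, which we need not assume.

### The corrected theorem

Call $\omega\in\mathbb R^{n+2r}$ *generic* if its entries are linearly independent over $\mathbb Q$. Initial terms are terms of largest weight. For generic $\omega$, put
$$M_\omega=(\operatorname{in}_\omega\widetilde J)\big|_{y=z=1}\subset k[x].$$

The maximal cones of the Gröbner fan are the closures of the classes of generic weights with the same $\operatorname{in}_\omega\widetilde J$. Define the *dehomogenised Gröbner fan* in the same way, using $M_\omega$. That it is a fan is part of the theorem. As usual, a fan and its lattice are taken modulo the lineality space.

Lemma 3 shows that every $\xi_u$ is a term $c_ut^{b_u}$, found by rewriting $x^u$ with the generators of $J$. Set
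$$N_a=\{u\in\mathbb N^n:Au=a,\ c_u\neq0\},\qquad P_a=\operatorname{conv}\{b_u:u\in N_a\},\qquad P=\sum_{a\in D}P_a .$$
Let $\Sigma$ be the inner normal fan of $P$.

**Theorem 1.** *For every $A$, $V$, $M$ and $t$ as above, the following hold.*

**(a)** *Specialising the ideal $\mathcal I=J+\langle x^u:c_u=0\rangle$ gives an isomorphism from $(k^*)^r$ onto the dense torus of $V$. If $M$ is coherent, then $\mathcal I=J$.*

**(b)** *The normalisation of $V$ is the toric variety $X_\Sigma$ of the polytope $P$.*

**(c)** *The ideal $\widetilde J$ is homogeneous for a strictly positive grading, and its dehomogenised Gröbner fan is $\Sigma$. Hence this fan defines the normalisation of $V$.*

**(d)** *The ordinary Gröbner fan of $\widetilde J$ refines $\Sigma$, so its toric variety maps birationally onto $V$. That variety is isomorphic to the normalisation of $V$ if and only if distinct monomial initial ideals of $\widetilde J$ remain distinct at $y=z=1$.*

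**Theorem 2.**

**(i)** *For*
$$A=\begin{pmatrix}1&3&4&7&0&0&0\\0&0&0&0&1&1&1\end{pmatrix}$$
*there is a non-coherent irreducible component on which (B2) fails for every choice of $M$ and $t$. It still fails if $\widetilde J$ is saturated with respect to the variables $y,z$.*

**(ii)** *There are a $4\times8$ matrix $A$, a non-coherent irreducible component $V$ and a monomial ideal $M\in V$ for which (B1) fails for every choice of $t$.*

## 3. Proof of Theorem 1

**Lemma 3.** *Each $\xi_u$ is zero or a product of functions $\xi_m$ with $m\in G$. Moreover,*
$$h\,(x^u-\xi_ux^{\bar u})\in J\quad\text{for some nonzero }h\in k[t^{\pm1}].$$
*If $\xi_u\ne0$, or if $M$ is coherent, one can take $h=1$.*

*Proof.* Start with $v=u$. While $x^v\in M$, choose $m\in G$ with $m\le v$ and replace $v$ by $v'=v-m+\bar m$. At each step $x^v\equiv\xi_mx^{v'}\pmod J$, and $\xi_v=\xi_m\xi_{v'}$ by (1). If the process reaches $\bar u$, the claims hold with $h=1$. This always happens when $M$ is coherent, since each step then descends in a term order.

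Otherwise some $v$ recurs. Then $(1-g)x^v\in J$ and $(1-g)\xi_v=0$, where $g$ is a nonempty product of functions $\xi_m$. These functions vanish at the point $M\in V$, so $h=1-g$ is nonzero. Hence $\xi_u=0$ and $hx^u\in J$. ∎

### Parts (a) and (b)

By Lemma 3, $k[V\cap U]\subset k[t^{\pm1}]$. This gives a dominant morphism $(k^*)^r\to V$. The corresponding family is spanned by the elements $x^u-\xi_ux^{\bar u}$. By Lemma 3 again, it equals $\mathcal I$, and it equals $J$ when $M$ is coherent.

Let $E\supseteq D$ be a finite subset of $\mathbb NA$. In the embedding (F1), the morphism is
$$t\longmapsto\big([c_ut^{b_u}]_{Au=a}\big)_{a\in E}.$$
After the Segre embedding it is a monomial map with exponent set $\sum_{a\in E}\{b_u:u\in N_a\}$. This set contains $0$ and all $b_m$ with $m\in G$, so its differences generate $\mathbb Z^r$. Now (F3) with $E=D$ proves (a) and (b).

The fan of the normalisation does not depend on $E$. Taking $E=D\cup\{a\}$ therefore also gives
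$$\Sigma\text{ refines the normal fan of }P_a\text{ for every }a\in\mathbb NA. \tag{2}$$

### Part (c)

Since $\ker A\cap\mathbb N^n=0$, the row space of $A$ contains a strictly positive integer vector. Use it to grade the $x_i$, and give all $y_i,z_i$ degree 1. Then $\widetilde J$ is homogeneous.

*The lattice.* The torus $(k^*)^n$ acts on $H_A$ by scaling the variables. Being connected, it preserves $V$. The function $\xi_u$ is an eigenfunction of weight $u-\bar u$. Each $t^b$ is, up to a scalar, a Laurent monomial in the nonzero $\xi_m$, so it is also an eigenfunction. Its weight defines a homomorphism $\pi:\mathbb Z^r\to\mathbb Z^n$ with $\pi(b_u)=u-\bar u$ whenever $c_u\neq0$. The map
$$\iota:\mathbb Z^r\to\mathbb Z^{n+2r},\qquad \iota(b)=(\pi(b),-b,b),$$
is a split injection. So its transpose $\iota^*$ maps $\mathbb Z^{n+2r}$ onto $\mathbb Z^r$.

Put $t=y/z$, and write $\hat x^u=t^{-b_u}x^u$ for $u\in N_a$. For generic $\omega$ and $w=\iota^*\omega$,
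$$\operatorname{weight}(\hat x^u)=\operatorname{weight}(x^{\bar u})+\langle w,b_u\rangle. \tag{3}$$

*One degree at a time.* Give $y,z$ the $A$-degree $0$. Let $K_a$ be the kernel of the $k[y^{\pm1},z^{\pm1}]$-linear map
$$k[y^{\pm1},z^{\pm1}][x]_a\to k[y^{\pm1},z^{\pm1}],\qquad x^u\mapsto\xi_u .$$
For a Laurent monomial $\mu$ in $y,z$, this map sends $\mu\hat x^u$ to $c_u\mu$. Consequently:

> $(*)$ If $f\in K_a$ contains the monomial $\mu\hat x^u$ with $u\in N_a$, then it also contains $\mu\hat x^v$ for some other $v\in N_a$.

We have $\widetilde J_a\subset K_a$. Conversely, $K_a$ is spanned by the elements $x^u-\xi_ux^{\bar u}$. So by Lemma 3, each $f\in K_a$ has a multiple $hf\in\widetilde J$ with $0\neq h\in k[y,z]$. Multiplying by $h$ does not change the $x$-part of the initial monomial. Therefore a monomial $x^u$ of degree $a$ lies in $M_\omega$ exactly when it is the $x$-part of the initial monomial of an element of $K_a$.

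Let $u_0\in N_a$ give the lightest $\hat x^u$. We claim that $x^{u_0}$ is the only monomial of degree $a$ outside $M_\omega$.

- If $c_u=0$, then $x^u\in K_a$, so $x^u\in M_\omega$.
- If $u\in N_a\setminus\{u_0\}$, then $c_{u_0}\hat x^u-c_u\hat x^{u_0}\in K_a$ has initial monomial $\hat x^u$, so $x^u\in M_\omega$.
- By $(*)$, an element of $K_a$ containing $\mu\hat x^{u_0}$ also contains a heavier monomial. So $x^{u_0}\notin M_\omega$.

By (3), $b_{u_0}$ is the vertex of $P_a$ that minimises $w$. This vertex determines $u_0=\bar u_0+\pi(b_{u_0})$. Hence $M_\omega=M_{\omega'}$ if and only if $\iota^*\omega$ and $\iota^*\omega'$ select the same vertex of every $P_a$. By (2) and the definition of $P$, this means that they lie in the same maximal cone of $\Sigma$.

Generic weights are dense, so the dehomogenised Gröbner fan is the pullback of $\Sigma$ under $\iota^*$. Since $\iota^*$ is surjective on lattices, this proves (c).

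### Part (d)

The two exponents of each binomial generator of $\widetilde J$ differ by $\iota(b_m)$. So $\widetilde J$ is homogeneous for every weight in $\ker\iota^*$, and its Gröbner fan is the pullback of a complete fan $\Sigma'$ in $\mathbb R^r$.

Since $\operatorname{in}_\omega\widetilde J$ determines $M_\omega$, part (c) shows that $\Sigma'$ refines $\Sigma$. The two are equal exactly when $M_\omega$ also determines $\operatorname{in}_\omega\widetilde J$. Otherwise $\Sigma'$ has more maximal cones than $\Sigma$. The number of maximal cones is the $\ell$-adic Euler characteristic of a complete toric variety, so in that case $X_{\Sigma'}$ and $X_\Sigma$ are not even abstractly isomorphic. ∎

**Remark.** The fan $\Sigma$ is also the *ordinary* Gröbner fan of an explicit ideal. Assume $r\geq1$. Choose monomials $\mu_a$ in $y,z$ so that all $\mu_a\hat x^u$, for $a\in D$ and $u\in N_a$, are polynomials of one common degree $\delta$ in the positive grading. Take the ideal generated by the binomials $\mu_a(\hat x^u-c_ux^{\bar u})$ and all monomials of degree greater than $\delta$. Its generic initial ideals differ only in degree $\delta$, where they record precisely the lightest $\hat x^u$ for each $a\in D$. By (3), its state polytope has normal fan $\Sigma$.

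## 4. Proof of Theorem 2

### (i) The Gröbner fan can be too fine

Let $A'=(1\ 3\ 4\ 7)$, with variables $x'$, and call the other three variables $p_0,p_1,p_2$. Then
$$H_A\cong H_{A'}\times\mathbb P^2.$$
Indeed, an $R$-point $I$ of $H_A$ gives the ideal $I'=I\cap R[x']$ and a rank-one quotient $L$ of $Rp_0\oplus Rp_1\oplus Rp_2$. The map
$$(R[x']/I')\otimes_R\operatorname{Sym}L\longrightarrow R[x',p]/I$$
is a surjection of invertible modules in each degree of $\mathbb NA$, hence an isomorphism. Conversely, every pair $(I',L)$ defines a point in this way.

The scheme $H_{A'}$ has a non-coherent irreducible component $V'$ [S2, Theorem 10.4]. So $V=V'\times\mathbb P^2$ is a non-coherent irreducible component of $H_A$.

Take any monomial ideal $M\in V$ and any coordinates $t$. After renumbering, $p_1,p_2\in M$ and $p_0\notin M$. Let $\beta_1,\beta_2$ be the exponents $b_m$ belonging to the generators $p_1,p_2$. The corresponding functions $\xi_m$ are the affine coordinates of $\mathbb P^2$, and the other $\xi_m$ come from $V'$. Thus $\beta_1,\beta_2$ are linearly independent, and $\Sigma$ is the product of the fan of $V'$ and the normal fan of the triangle $\operatorname{conv}(0,\beta_1,\beta_2)$.

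Put $\mu_i=y^{\beta_i^+}z^{\beta_i^-}$ and $\hat p_i=t^{-\beta_i}p_i$. Since $\mu_1\neq\mu_2$, we may assume that $\mu_2\nmid\mu_1$. Then $\mu_1\hat p_2$ is not a polynomial. By $(*)$, every element of $\widetilde J$ containing $\mu_1p_0$ must therefore contain $\mu_1\hat p_1$. One generator of $\widetilde J$ consists of exactly these two monomials. So, for generic $\omega$,
$$\mu_1p_0\in\operatorname{in}_\omega\widetilde J\iff\langle w,\beta_1\rangle<0 .$$

Both signs of $\langle w,\beta_1\rangle$ occur in the open normal cone
$$\langle w,\beta_2\rangle<\min\big(0,\langle w,\beta_1\rangle\big)$$
of the triangle. Hence the Gröbner fan strictly refines $\Sigma$, and (B2) fails by Theorem 1(d).

The saturation of $\widetilde J$ is homogeneous for the same gradings, and in degree $a$ it lies between $\widetilde J_a$ and $K_a$. So the proofs of (c) and (d), and the argument just given, apply to it unchanged. ∎

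In the natural coordinates the failure is easy to see. The factor $\mathbb P^2$ contributes the ideal $\langle z_1p_1-y_1p_0,\ z_2p_2-y_2p_0\rangle$, which has five monomial initial ideals.

| Initial ideal | At $y=z=1$ |
|---|---|
| $\langle z_1p_1,\ z_2p_2\rangle$ | $\langle p_1,p_2\rangle$ |
| $\langle z_1p_1,\ y_2p_0\rangle$ | $\langle p_0,p_1\rangle$ |
| $\langle y_1p_0,\ y_2p_0,\ y_2z_1p_1\rangle$ | $\langle p_0,p_1\rangle$ |
| $\langle y_1p_0,\ z_2p_2\rangle$ | $\langle p_0,p_2\rangle$ |
| $\langle y_1p_0,\ y_2p_0,\ y_1z_2p_2\rangle$ | $\langle p_0,p_2\rangle$ |

Its state polytope is a pentagon, whereas the polytope of $\mathbb P^2$ is a triangle. The step that fails in [B] is the uniqueness assertion of Lemma 5.4 there, which claims that the condition in Theorem 1(d) always holds.

### (ii) The family $J$ can leave the Hilbert scheme

This example is modelled on the cyclic choice of diagonals on a triangular prism, and on Santos's use of products with a segment [Sa].

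Let $e_0=(0,0)$, $e_1=(1,0)$, $e_2=(0,1)$ and $e_3=(-1,-1)$. Take eight variables with degrees
$$\deg p_j=(e_j,1,0),\qquad \deg q_j=(e_j,0,1)\qquad(0\le j\le3).$$
Below, $i$ runs cyclically through $1,2,3$. Over $k[\lambda_1,\lambda_2,\lambda_3]$, let $I_\lambda$ be generated by
$$p_0q_i,\qquad p_iq_{i+1}-\lambda_i\,p_{i+1}q_i,$$
and the eight cubic monomials whose indices are $1,2,3$.

*This is a family in $H_A$.* The affine relations among the $e_j$ are generated by $e_1+e_2+e_3=3e_0$. So among the monomials of a given degree there occurs exactly one multiset $\alpha$ of indices that does not contain all of $1,2,3$. Monomials with any other multiset lie in $I_\lambda$, and each generator is homogeneous for the multiset of indices.

The multiset $\alpha$ is supported in some $\{0,i,i+1\}$. The generators involving only these indices are
$$p_0q_i,\qquad p_0q_{i+1},\qquad p_iq_{i+1}-\lambda_ip_{i+1}q_i .$$
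They form a monic Gröbner basis with $p_iq_{i+1}$ leading, because the only nontrivial S-polynomial is a multiple of $p_0q_i$. Exactly one monomial with multiset $\alpha$ and the prescribed number of $q$'s avoids the three leading terms: order the indices as $0<i<i+1$ and give the $q$'s the smallest ones.

The quotient is therefore free of rank one in each degree of $\mathbb NA$. A basis is given by the monomials outside
$$M=I_0=\langle p_0q_i,\ p_iq_{i+1},\ p_1p_2p_3,\ q_1q_2q_3 : i=1,2,3\rangle .$$

Let $V$ be an irreducible component containing this family. Let $\eta_i$ be the function $\xi_m$ belonging to the generator $p_iq_{i+1}$. The product $\eta_1\eta_2\eta_3$ equals $\lambda_1\lambda_2\lambda_3$ on the family, so it is nonconstant on $V$. It equals $1$ on the torus orbit of $I_A$, so $V$ is non-coherent. Being a nonconstant term in $t$, the product takes the value $1$ at some $\tau\in(k^*)^r$.

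Now consider the degree $(0,0,1,2)$. It contains four monomials, namely $p_0q_0^2$ and the three monomials $n_i=p_iq_{i+1}q_{i+2}$. The first is outside $M$, and the only minimal generator of $M$ dividing $n_i$ is $p_iq_{i+1}$. So in this degree $J|_{t=\tau}$ is spanned by
$$n_i-\eta_i(\tau)\,n_{i+1}\qquad(i=1,2,3).$$
These three elements have rank two, since $\eta_1(\tau)\eta_2(\tau)\eta_3(\tau)=1$. The quotient has dimension two in this degree, so $J|_{t=\tau}$ is not a point of $H_A$. ∎

## References

[B] R. Birkner, *Non-coherent components of the toric Hilbert scheme*, arXiv:1009.4321 (2010). See also Chapter IV of his doctoral thesis, Freie Universität Berlin.

[BM] D. Bayer and I. Morrison, *Standard bases and geometric invariant theory I. Initial ideals and state polytopes*, J. Symbolic Comput. 6 (1988), 209–217.

[C] O. V. Chuvashova, *The main component of the toric Hilbert scheme*, Tohoku Math. J. 60 (2008); arXiv:math/0603703.

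[CLS] D. Cox, J. Little and H. Schenck, *Toric Varieties*, Graduate Studies in Mathematics 124, AMS, 2011.

[ES] D. Eisenbud and B. Sturmfels, *Binomial ideals*, Duke Math. J. 84 (1996), 1–45.

[HS] M. Haiman and B. Sturmfels, *Multigraded Hilbert schemes*, J. Algebraic Geom. 13 (2004), 725–769.

[PS1] I. Peeva and M. Stillman, *Toric Hilbert schemes*, Duke Math. J. 111 (2002), 419–449.

[PS2] I. Peeva and M. Stillman, *Local equations for the toric Hilbert scheme*, Adv. in Appl. Math. 25 (2000), 307–321.

[Sa] F. Santos, *Non-connected toric Hilbert schemes*, Math. Ann. 332 (2005), 645–665.

[SST] M. Stillman, B. Sturmfels and R. Thomas, *Algorithms for the toric Hilbert scheme*, in *Computations in Algebraic Geometry with Macaulay 2*, Springer, 2002; arXiv:math/0010130.

[S1] B. Sturmfels, *The geometry of A-graded algebras*, preprint, 1994.

[S2] B. Sturmfels, *Gröbner Bases and Convex Polytopes*, University Lecture Series 8, AMS, 1996.
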